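\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\hf}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Ra}{\widehat{R}}
\newcommand{\Wa}{\widehat{W}}
\newcommand{\Fa}{\widehat{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Generalized Bethe wave functions at critical level]
{The limit to critical level of generalized Bethe wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

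\begin{document}

\begin{abstract}
Hartwig and Stokman constructed generalized Bethe wave functions solving a nonstationary Schr\"odinger equation with delta-potential. They conjectured that renormalizations of these functions converge, at critical level, to the Bethe wave functions of the root system analogs of the quantum Bose gas on the circle. We extend their construction to all finite dimensional modules and we decide the conjecture. For repulsive interactions it holds for every root system and every unitarizable module, and the renormalization is given by an operator valued Gaudin determinant. It also holds for imaginary momenta when the attraction is strong. It is false in general: we exhibit a two-particle bound state which is not a limit along any path.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Bose gas on the circle with delta-function interactions was solved by Lieb and Liniger \cite{LL}. Its eigenfunctions are finite sums of plane waves whose momenta satisfy Bethe ansatz equations. For repulsive interactions the momenta are critical points of the Yang-Yang action \cite{YY}, and the quadratic norms are given by Gaudin's Hessian determinant \cite{K}. The model has analogs for all root systems \cite{Ga,GS}. Emsiz, Opdam and Stokman \cite{EOS0,EOS} derived these, as well as their vector valued versions, from the trigonometric Cherednik algebra at critical level $\kappa=0$.

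Hartwig and Stokman \cite{HS} moved this theory to levels $\kappa$ with $\re(\kappa)>0$. The eigenvalue problem then becomes a nonstationary Schr\"odinger equation, in which the circumference $\xi$ of the circle is the time variable. Their main theorem \cite[Thm.~3.6]{HS} attaches two series $E_M$ and $E_M^+$ of plane waves to a unitarizable module $M$ of the extended affine Weyl group. Both solve affine difference Knizhnik-Zamolodchikov (KZ) equations in the momenta, and the generalized Bethe wave function $E_M^+$ yields solutions of the Schr\"odinger equation. The theorem gives no information as $\kappa\to0$. At the end of \cite[\S3.3]{HS} it is conjectured that every regular solution of the Bethe ansatz equations is recovered from a renormalization of $E_M$, in a limit along a suitable path. This is verified there for the Steinberg module, for which the interaction drops out and $E_M$ is a classical theta function. We know of no other case in the literature.

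The model for the conjecture is the asymptotic theory of KZ equations. Reshetikhin and Varchenko \cite{RV} in the differential case, and Tarasov and Varchenko \cite{TV} in the difference case, obtain Bethe vectors and Hessians by the method of steepest descent. The asymptotic solutions in \cite{TV} are local: they come from a small cycle through a chosen critical point. The series $E_M$ runs over a whole lattice, so one also has to decide which part of it dominates. Moreover its coefficients are noncommuting products, for which no scalar master function is available in general. One motivation for the conjecture was the norm formula proposed by Emsiz, see \cite{Em}. In the scalar repulsive case van Diejen and Emsiz \cite{DE} have recently proved that formula by a different route, through Macdonald spherical functions.

The results of this paper are as follows. We first remove the unitarizability assumption from the theorem of Hartwig and Stokman (Theorem \ref{allmodules}). This step is elementary.

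We then determine the limit to critical level (Theorem \ref{limit}). For repulsive interactions, unitary $M$ and any imaginary momentum $\lambda$ we show that
\[
\lim_{\kappa\to0}\ \vol(V/Y)\Bigl(\frac{\kappa}{2\pi}\Bigr)^{n/2}
E_M^+(v+\xi d;\lambda+\sqrt{\kappa}\,\zeta+\kappa d)
=\psi_\lambda(v)\,\frac{e^{H(\zeta,\zeta)/2}}{\sqrt{\det H}}\,P,
\]
with a similar formula for $E_M$. Here $Y$ is the lattice of translations in the $n$-dimensional space $V$, $\psi_\lambda$ is the Bethe wave function, and $P$ projects onto the solutions in $M$ of the Bethe ansatz equations. The form $H$ has commuting operator values, and for the trivial module it is the Hessian of the Yang-Yang action. No simplicity of the spectrum is assumed. This proves the conjecture throughout the repulsive regime (Corollary \ref{conjtrue}). The formula persists for regular imaginary momenta if the attractive couplings are sufficiently strong.

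Finally we show that the conjecture is false in general (Theorem \ref{counter}). For the root system $A_1$, the trivial module and strong attraction, there is a bound state which is not a limit of renormalizations of $E_M$ along any sequence, nor of $E_M^+$ along any path.

\section{Generalized Bethe wave functions}

\subsection{Notations}
We follow \cite{HS}. Let $V$ be a Euclidean space of dimension $n$ and $\hf$ its complexification. We write $(\cdot,\cdot)$ for the bilinear extension of the scalar product and $|\cdot|$ for the Hermitian norm. Let $R\subset V$ be a reduced irreducible crystallographic root system, not necessarily spanning $V$. It has positive roots $R^+$, Weyl group $W$, co-root lattice $Q^\vee$ and Coxeter number $h$. Fix a full lattice $Y\supseteq Q^\vee$ in $V$ with $(Y,R)\subseteq\Z$.

Put $\wh\hf=\hf\oplus\C c\oplus\C d$, where $c$ and $d$ are isotropic, orthogonal to $\hf$, and satisfy $(c,d)=1$. The extended affine Weyl group $\Wa^Y=W\ltimes Y$ acts orthogonally on $\wh\hf$, with $W$ fixing $c$ and $d$, and with $y\in Y$ acting by
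\[
t_y(\lambda+\eta c+\kappa d)=\lambda+\kappa y+\bigl(\eta-\tfrac{\kappa}{2}(y,y)-(\lambda,y)\bigr)c+\kappa d.
\]
The affine root system $\Ra=R+\Z c$ has positive roots $\Ra^+=R^+\cup(R+\Z_{>0}c)$ and simple roots $\Fa$. For $a\in\Ra$ let $a^\vee=2a/(a,a)$ and let $s_a$ be the reflection in $a$. The $s_a$ generate $\Wa=W\ltimes Q^\vee$, and $\Wa^Y=\Omega\ltimes\Wa$, where $\Omega\simeq Y/Q^\vee$ is the stabilizer of $\Ra^+$.

Write $\Ra(w)=\Ra^+\cap w^{-1}(-\Ra^+)$. Since $t_y(\alpha+jc)=\alpha+(j-(\alpha,y))c$, we have
\begin{equation}\label{inv}
\Ra(wt_y)\subseteq\{\alpha+jc\,\,|\,\,\alpha\in R,\ 0\leq j\leq(\alpha,y)\},\qquad w\in W,\ y\in Y.
\end{equation}
For $w=1$ only roots $\alpha$ with $(\alpha,y)>0$ occur.

Fix a $\Wa^Y$-invariant function $k:\Ra\to\C$. Then $k_{\alpha+jc}$ depends only on $\alpha$ and the parity of $j$. In the conventions of \cite{HS} the interaction is repulsive if $k\leq0$ and attractive if $k>0$. Throughout, $M$ is a finite dimensional $\Wa^Y$-module, and group elements are identified with the operators by which they act on $M$.

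\subsection{The cocycle}
Cherednik's normalized intertwiners (see \cite[Prop.~3.1]{HS}) give rational functions $J_w:\wh\hf\to\End(M)$ ($w\in\Wa^Y$), characterized by
\begin{equation}\label{cocycle}
J_{uw}(\wh\lambda)=J_u(w\wh\lambda)J_w(\wh\lambda),\qquad
J_\omega=\omega,\qquad
J_{s_a}(\wh\lambda)=\frac{(a^\vee,\wh\lambda)s_a+k_a}{(a^\vee,\wh\lambda)-k_a}
\end{equation}
for $u,w\in\Wa^Y$, $\omega\in\Omega$ and $a\in\Fa$. They do not depend on the $c$-coordinate of $\wh\lambda$.

A reduced expression of $w$ writes $J_w(\wh\lambda)$ as the $\Omega$-component of $w$ times a product with one factor
\begin{equation}\label{factor}
\frac{xs+k_a}{x-k_a}=s+\frac{k_a(1+s)}{x-k_a},\qquad x=(a^\vee,\wh\lambda),
\end{equation}
for each $a\in\Ra(w)$. Here $s$ is a simple reflection depending on $a$. The eigenvalues of \eqref{factor} are among $-1$ and $(x+k_a)/(x-k_a)$. If $M$ is unitary then \eqref{factor} is a normal operator, so its norm is at most
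\begin{equation}\label{norm}
\max\bigl(1,|x+k_a|/|x-k_a|\bigr).
\end{equation}
In that case it is unitary for real $k_a$ and imaginary $x$, and it is a contraction for $k_a\leq0\leq\re(x)$.

\subsection{Arbitrary modules}
Set $\wh V^+=V+\R c+\R_{>0}d$. By \cite[Thm.~2.7]{HS}, the formulas
\begin{equation*}
\begin{split}
(\wh Q(s_a)f)(\wh v)&=s_af(s_a\wh v)-k_a\int_0^{(a,\wh v)}f(\wh v-ta^\vee)\dd t,\qquad a\in\Fa,\\
(\wh Q(\omega)f)(\wh v)&=\omega f(\omega^{-1}\wh v),\qquad\omega\in\Omega,
\end{split}
\end{equation*}
define an action of $\Wa^Y$ on the real analytic $M$-valued, or $\End(M)$-valued, functions on $\wh V^+$. Put $\wh\Delta=\Delta+2\partial_c\partial_d$, with $\Delta$ the Laplacian of $V$. The $\wh Q$-invariant eigenfunctions of $\partial_c$ and $\wh\Delta$ give the solutions of the Schr\"odinger equation in \cite[\S4]{HS}.

For $\wh v=v+uc+\xi d$ and $\wh\lambda=\lambda+\eta c+\kappa d$ in $\wh\hf$ consider the series
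\[
E_M(\wh v;\wh\lambda)=\sum_{y\in Y}e^{(t_y\wh\lambda,\wh v)}J_{t_y}(\wh\lambda),\qquad
E_M^+(\wh v;\wh\lambda)=\sum_{w\in\Wa^Y}e^{(w\wh\lambda,\wh v)}J_w(\wh\lambda).
\]
For $w\in W$ and $y\in Y$ the exponents are
\begin{equation}\label{exponent}
(wt_y\wh\lambda,\wh v)=u\kappa+\xi\eta+(w(\lambda+\kappa y),v)-\xi(\lambda,y)-\frac{\xi\kappa}{2}(y,y).
\end{equation}
Thus $u$ and $\eta$ only contribute a scalar factor. After the present section we put $u=\eta=0$.

\begin{thm}\label{allmodules}
Let $M$ be any finite dimensional $\Wa^Y$-module. The series $E_M$ and $E_M^+$ converge absolutely and locally uniformly on the set of $(\wh v,\wh\lambda)\in\wh\hf\times\wh\hf$ such that $\re(\xi\kappa)>0$, and $(a^\vee,\wh\lambda)\neq k_a$ for all $a\in\Ra^+$ with $k_a\neq0$. They have the following properties.
\begin{enumerate}
\item As meromorphic functions, $E_M^+(\wh v;\wh\lambda)=\sum_{w\in W}E_M(\wh v;w\wh\lambda)J_w(\wh\lambda)$, and
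\[
E_M(\wh v;t_y\wh\lambda)J_{t_y}(\wh\lambda)=E_M(\wh v;\wh\lambda),\qquad
E_M^+(\wh v;w\wh\lambda)J_w(\wh\lambda)=E_M^+(\wh v;\wh\lambda)
\]
for $y\in Y$ and $w\in\Wa^Y$.
\item If $\re(\kappa)>0$ then $f=E_M^+(\cdot\,;\wh\lambda)$ is $\wh Q(\Wa^Y)$-invariant on $\wh V^+$, and it satisfies $\partial_cf=\kappa f$ and $\wh\Delta f=(\wh\lambda,\wh\lambda)f$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix any norm on $M$ and a compact subset of the stated domain. Since $\kappa\neq0$ on this subset, the numbers $|(a^\vee,\wh\lambda)-k_a|$ ($a\in\Ra^+$, $k_a\neq0$) are bounded away from zero on it. Hence the factors \eqref{factor} are uniformly bounded. By \eqref{inv}, $J_{wt_y}$ has $O(1+|y|)$ such factors. The $\Omega$-component of $wt_y$ is a homomorphic image of $y$, so its norm grows at most exponentially in $|y|$. Thus $\|J_{wt_y}(\wh\lambda)\|\leq C^{1+|y|}$, and convergence follows from \eqref{exponent}.

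The remaining arguments are those of \cite{HS}. Part (1) follows from \eqref{cocycle} by reindexing the sums. In (2) the differential equations hold termwise, and $\wh Q(\omega)$ permutes the terms. Let $a\in\Fa$ and $x=(a^\vee,\wh\mu)\neq0,k_a$, and write $e^{\wh\mu}=e^{(\wh\mu,\cdot)}$. Integration gives, for $m\in M$,
\[
(1+\wh Q(s_a))(e^{\wh\mu}m)=\frac{x-k_a}{x}\bigl(e^{\wh\mu}m+e^{s_a\wh\mu}J_{s_a}(\wh\mu)m\bigr).
\]
So for generic $\wh\lambda$ the sum of the terms indexed by $w$ and $s_aw$ is fixed by the involution $\wh Q(s_a)$. The general case follows by continuity in $\wh\lambda$.
\end{proof}

\section{The limit to critical level}

\subsection{The conjecture}
Fix $\xi>0$. Call $\wh\lambda\in\wh\hf$ regular if $(a^\vee,\wh\lambda)\neq0,k_a$ for all $a\in\Ra$. Let $\wh\hf_{reg}^+$ be the set of regular elements with $\re(\kappa)>0$. For $\lambda\in\hf$ the Bethe wave function and the Bethe ansatz equations for $m\in M$ are
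\begin{gather}
\psi_\lambda(v)=\sum_{w\in W}e^{(w\lambda,v)}J_w(\lambda),\notag\\
J_{t_y}(\lambda)m=e^{\xi(\lambda,y)}m\qquad\forall\,y\in Y.\label{BAE}
\end{gather}
For regular $\lambda$, the equations \eqref{BAE} are the condition for $\psi_\lambda m$ to give an eigenfunction of the periodic model \cite[Thm.~5.10]{EOS}.

Let $M$ be unitarizable, and let $\lambda$ be regular and $m\neq0$ a solution of \eqref{BAE}. The conjecture of \cite[\S3.3]{HS} is that a renormalization of $E_M(v+\xi d;\wh\lambda)m$ tends to $e^{(\lambda,v)}m$ when $\wh\lambda\to\lambda$ along a suitable path in $\wh\hf_{reg}^+$. (The limit is printed there as $e^{\xi(\lambda,v)}m$. The example following it shows that $e^{(\lambda,v)}m$ is meant.) We take the renormalizing factor to be independent of $v$, since otherwise the scalar case is vacuous. The factor used in \cite{HS} for the Steinberg module is asymptotic to one of this kind. Convergence is understood to be uniform for $v$ in compacta.

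\subsection{The Gaudin form}
In the rest of this section $M$ is unitary, $k$ is real and $\lambda\in iV$. By \eqref{factor} each $J_w$ is holomorphic near $\lambda\in\wh\hf$. By \eqref{cocycle},
\begin{equation}\label{flat}
J_{t_{y+z}}(\mu+\kappa d)=J_{t_y}(\mu+\kappa z+\kappa d)J_{t_z}(\mu+\kappa d),\qquad y,z\in Y.
\end{equation}
In particular $T_y:=J_{t_y}(\lambda)$ defines a unitary representation of $Y$ on $M$. Let $P_\chi$ be its isotypic projections. Write $P$ for the projection belonging to the character $y\mapsto e^{\xi(\lambda,y)}$, with $P=0$ if this character does not occur. The image of $P$ is the space of solutions of \eqref{BAE}.

For $A\in\End(M)$ put $A^\flat=\sum_\chi P_\chi AP_\chi$. For $y\in Y$ and $u\in\hf$ define
\[
K(y,u)=-T_y^{-1}(\partial_uJ_{t_y})(\lambda),\qquad B(y,u)=K(y,u)^\flat.
\]

\begin{prop}\label{gaudin}
\begin{enumerate}
\item $B$ extends to a symmetric bilinear map $\hf\times\hf\to\End(M)$. Its values commute with each other and with all $T_y$, and they are self-adjoint on $V\times V$.
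\item There is a linear map $X:\hf\to\End(M)$ such that for each $y\in Y$ the function
\[
G_y(\nu,\kappa):=e^{X(\nu+\kappa y)}J_{t_y}(\lambda+\nu+\kappa d)e^{-X(\nu)}
\]
satisfies $G_y(\nu,\kappa)=T_y(1-B(y,\nu))+O(|\nu|^2+|\kappa|)$ near $(\nu,\kappa)=(0,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Differentiating \eqref{flat} in $\mu$ at $(\mu,\kappa)=(\lambda,0)$ gives
\[
K(y+z,u)=T_z^{-1}K(y,u)T_z+K(z,u).
\]
Hence $B$ is additive in $y$, and it extends bilinearly. Now let $\chi\neq\chi'$ and $\phi=\chi'/\chi$, and abbreviate $K'(y)=P_\chi K(y,u)P_{\chi'}$. Since the right hand side above is symmetric in $y$ and $z$, we have
\[
(\phi(z)-1)K'(y)=(\phi(y)-1)K'(z).
\]
Choose $z$ with $\phi(z)\neq1$ and define $P_\chi X(u)P_{\chi'}=K'(z)/(\phi(z)-1)$. Together with $X(u)^\flat=0$ this defines $X$, and
\[
K(y,u)=B(y,u)+T_y^{-1}X(u)T_y-X(u).
\]
Part (2) follows by Taylor's formula.

By construction the values of $B$ commute with the $T_y$. For $u\in V$ and real $s$ the operator $J_{t_y}(\lambda+isu)$ is unitary. Hence $K(y,u)$ and $B(y,u)$ are self-adjoint.

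Write $\dot T_y=(\partial_dJ_{t_y})(\lambda)$. Differentiating the right hand side of \eqref{flat} in $\kappa$ at $(\lambda,0)$ and applying $\flat$ gives
\[
-T_yT_zB(y,z)+T_z\dot T_y^\flat+T_y\dot T_z^\flat.
\]
This expression is symmetric in $y$ and $z$, so $B$ is symmetric.

Finally, $G_y(su,0)$ and $G_z(su,0)$ commute for all small $s$. Take the coefficient of $s^2$ in their commutator and apply $\flat$. The second order Taylor coefficients drop out because $[A,T_z]^\flat=0$ for every $A$, and we are left with $[B(y,u),B(u,z)]=0$. By polarization $[B(y,u),B(u',z)]$ is antisymmetric in $u,u'$. It is also symmetric in $y,u$. A trilinear map with both properties vanishes.
\end{proof}

We call
\[
H(u,u'):=\xi(u,u')+B(u,u')
\]
the {\it Gaudin form} at $\lambda$. Its matrix in an orthonormal basis of $V$ has commuting entries, so its determinant $\det H\in\End(M)$ is well defined.

\begin{eg}\label{trivial}
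Let $M$ be the trivial module and suppose that $k_{\alpha+jc}=k_\alpha$ for all $j$. Then $J_{t_y}(\lambda)$ is the product over $\alpha\in R^+$ of the $(\alpha,y)$-th powers of $((\alpha^\vee,\lambda)+k_\alpha)/((\alpha^\vee,\lambda)-k_\alpha)$. Hence
\[
H(u,u')=\xi(u,u')+\sum_{\alpha\in R^+}\frac{2k_\alpha(\alpha,u)(\alpha^\vee,u')}{(\alpha^\vee,\lambda)^2-k_\alpha^2},
\]
which is the Hessian of the Yang-Yang action.
\end{eg}

\subsection{The limit theorem}
We consider the following two regimes.
\begin{enumerate}
\item[(R)] $k\leq0$, and $\kappa\to0$ in a sector $|\arg\kappa|\leq\vartheta<\pi/2$.
\item[(A)] $k$ takes a positive value, its least positive value $k_+$ satisfies $\xi k_+>4h$, we have $(\alpha,\lambda)\neq0$ for all $\alpha\in R$, and $\kappa\downarrow0$ along the real axis.
\end{enumerate}
Put $\xi'=0$ in case (R) and $\xi'=4h/k_+$ in case (A), so that $\xi'<\xi$. Using principal branches, set
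\[
N_\kappa=\vol(V/Y)\Bigl(\frac{\kappa}{2\pi}\Bigr)^{n/2},\qquad
\wh\lambda_{\kappa,\zeta}=\lambda+\sqrt\kappa\,\zeta+\kappa d\quad(\zeta\in\hf).
\]

\begin{thm}\label{limit}
Let $M$ be unitary, $k$ real and $\lambda\in iV$, and assume {\rm(R)} or {\rm(A)}. Then $H(u,u)\geq(\xi-\xi')|u|^2$ for $u\in V$, and
\begin{equation*}
\begin{split}
\lim_{\kappa\to0}N_\kappa E_M(v+\xi d;\wh\lambda_{\kappa,\zeta})&=e^{(\lambda,v)}\,e^{H(\zeta,\zeta)/2}(\det H)^{-1/2}P,\\
\lim_{\kappa\to0}N_\kappa E_M^+(v+\xi d;\wh\lambda_{\kappa,\zeta})&=\psi_\lambda(v)\,e^{H(\zeta,\zeta)/2}(\det H)^{-1/2}P,
\end{split}
\end{equation*}
uniformly for $(v,\zeta)$ in compacta of $\hf\times\hf$.
\end{thm}

The proof uses two lemmas. In both of them $\zeta$ ranges over a compact set and $\kappa$ is small. The first is an adiabatic approximation in the spirit of Kato \cite{Ka}.

\begin{lem}\label{local}
Fix $L>0$. Uniformly for $y\in Y$ with $|y|\leq L|\kappa|^{-1/2}$,
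\[
J_{t_y}(\wh\lambda_{\kappa,\zeta})=T_y\exp\Bigl(-\sqrt\kappa\,B(y,\zeta)-\frac\kappa2B(y,y)\Bigr)+O(|\kappa|^{1/2}).
\]
\end{lem}

\begin{proof}
Write $y=e_1+\cdots+e_l$, where each $\pm e_j$ belongs to a fixed basis of $Y$ and $l=O(|\kappa|^{-1/2})$. Put $y_j=e_1+\cdots+e_j$ and $\nu_j=\sqrt\kappa\,\zeta+\kappa y_j$. Then $\nu_j=O(|\kappa|^{1/2})$. By \eqref{flat},
\[
e^{X(\nu_l)}J_{t_y}(\wh\lambda_{\kappa,\zeta})e^{-X(\nu_0)}=G_{e_l}(\nu_{l-1},\kappa)\cdots G_{e_1}(\nu_0,\kappa).
\]
By Proposition \ref{gaudin}(2),
\[
G_{e_j}(\nu_{j-1},\kappa)=T_{e_j}\exp\bigl(-B(e_j,\nu_{j-1}+\tfrac\kappa2e_j)\bigr)+O(|\kappa|).
\]
The factors and their approximations have norm at most $1+O(|\kappa|^{1/2})$, so all partial products are bounded. Replacing the factors one at a time therefore causes a total error $O(l|\kappa|)=O(|\kappa|^{1/2})$. The approximations commute, and by the symmetry of $B$ their exponents add up to $-\sqrt\kappa B(y,\zeta)-\frac\kappa2B(y,y)$. It remains to note that $e^{\pm X(\nu_j)}=1+O(|\kappa|^{1/2})$.
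\end{proof}

\begin{lem}\label{global}
Assume {\rm(R)} or {\rm(A)}. There is a constant $C$ such that for all $w\in W$ and $y\in Y$,
\[
\|J_{wt_y}(\wh\lambda_{\kappa,\zeta})\|\leq C\exp\Bigl(\frac{\xi'}{2}\re(\kappa)|y|^2+C|\kappa|^{1/2}|y|\Bigr).
\]
\end{lem}

\begin{proof}
For $a=\alpha+jc\in\Ra^+$ put
\[
x=(a^\vee,\lambda+\kappa d)=(\alpha^\vee,\lambda)+2j\kappa/(\alpha,\alpha).
\]
Then $\re(x)\geq0$, and in case (A) the imaginary part $p=(\alpha^\vee,\lambda)/i$ of $x$ is nonzero. So $x$ stays at a fixed positive distance from $k_a$ whenever $k_a\neq0$. In particular $\wh\lambda_{\kappa,\zeta}$ lies in the domain of Theorem \ref{allmodules}. Passing from $\zeta=0$ to general $\zeta$ changes each factor \eqref{factor} by $O(|\kappa|^{1/2})$, and there are $O(1+|y|)$ factors. It therefore suffices to bound the product of the numbers \eqref{norm} over $a\in\Ra(wt_y)$ by $C\exp(\frac{\xi'}2\re(\kappa)|y|^2)$. These numbers equal one if $k_a\leq0$, which settles case (R).

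In case (A), let $k_a>0$ and $x=r+ip$. The logarithm of \eqref{norm} is
\[
\varphi(r)=\operatorname{artanh}\frac{2rk_a}{r^2+k_a^2+p^2}\leq\log\Bigl|\frac{r+k_a}{r-k_a}\Bigr|.
\]
We use the inequality
\[
\int_0^t\log\Bigl|\frac{r+1}{r-1}\Bigr|\dd r=(t+1)\log(t+1)-(t-1)\log|t-1|\leq2t^2\qquad(t\geq0).
\]
Indeed, on $[0,1]$ the integral divided by $t^2$ increases to $2\log2$, and for $t\geq1$ the two terms are at most $(2\log2)t^2$ and $1/e$. Hence $\int_0^t\varphi\leq2t^2/k_+$.

The function $\varphi$ is bounded on $[0,\infty)$, and it first increases and then decreases. So its Riemann sums exceed its integral by at most a constant times the mesh. Fix $\alpha$, and let $j$ run through the integers of one parity with $0\leq j\leq(\alpha,y)$. The mesh is $4\kappa/(\alpha,\alpha)$, so the sum of the corresponding values of $\varphi$ is at most
\[
\frac{2\kappa(\alpha,y)^2}{k_+(\alpha,\alpha)}+C.
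\]
Now sum over both parities and over $\alpha$, using \eqref{inv} and $\sum_{\alpha\in R^+}(\alpha,y)^2/(\alpha,\alpha)\leq\frac h2|y|^2$. The result is at most $2h\kappa|y|^2/k_++C$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Take $\zeta=0$ and let $\kappa\downarrow0$ and $\sqrt\kappa\,y\to u\in V$ in the two lemmas. This gives
\[
\|e^{-B(u,u)/2}\|\leq C\exp\bigl(\xi'|u|^2/2+C|u|\bigr).
\]
Replacing $u$ by large multiples of $u$ shows that $B(u,u)\geq-\xi'|u|^2$, which is the first claim.

Fix $w\in W$ and put $\mu_y=\lambda+\sqrt\kappa\,\zeta+\kappa y$. By \eqref{exponent} and \eqref{cocycle}, the term of $E_M^+$ indexed by $wt_y$ is
\[
U_y=e^{(w\mu_y,v)-\xi(\lambda,y)-\xi\sqrt\kappa(\zeta,y)-\frac{\xi\kappa}2(y,y)}J_w(\mu_y+\kappa d)J_{t_y}(\wh\lambda_{\kappa,\zeta}).
\]
We compare it with $U'_y=e^{(w\lambda,v)}J_w(\lambda)\Theta_y$, where
\[
\Theta_y=e^{-\xi(\lambda,y)}T_y\exp\Bigl(-\sqrt\kappa\,H(y,\zeta)-\frac\kappa2H(y,y)\Bigr).
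\]
By Lemma \ref{global} and the positivity of $H$, both $U_y$ and $U_y'$ have norm at most
\[
C\exp\bigl(-\epsilon|\kappa||y|^2+C|\kappa|^{1/2}|y|\bigr)
\]
for some $\epsilon>0$. So the terms with $|y|>L|\kappa|^{-1/2}$ contribute arbitrarily little to $N_\kappa\sum_yU_y$ and $N_\kappa\sum_yU'_y$ if $L$ is large, uniformly in $\kappa$. There are $O(|\kappa|^{-n/2})$ other terms, and for these $U_y-U_y'=O(|\kappa|^{1/2})$ by Lemma \ref{local}. Therefore $N_\kappa\sum_y(U_y-U'_y)\to0$.

It remains to compute the limit of $N_\kappa\sum_y\Theta_y$. By Proposition \ref{gaudin}(1), $M$ is the direct sum of the joint eigenspaces of the $T_y$ and the values of $H$. On such a space $e^{-\xi(\lambda,y)}T_y=e^{i(\theta,y)}$ for some $\theta\in V$, and $H$ is a positive definite real quadratic form. Let $Y^*$ be the dual lattice and $H^{-1}$ the dual form. Poisson summation gives
\[
N_\kappa\sum_{y\in Y}\Theta_y=\frac{e^{H(\zeta,\zeta)/2}}{\sqrt{\det H}}\sum_{\beta\in\theta+2\pi Y^*}
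\exp\Bigl(-\frac{H^{-1}(\beta,\beta)}{2\kappa}-\frac{i(\beta,\zeta)}{\sqrt\kappa}\Bigr).
\]
Since $\re(1/\kappa)$ is comparable to $1/|\kappa|$, the sum over $\beta\neq0$ tends to zero. The term $\beta=0$ is present exactly when the eigenspace lies in the image of $P$. Taking $w=1$ gives the first limit, and summing over $w$ gives the second.
\end{proof}

\begin{cor}\label{conjtrue}
Let $M$ be unitarizable, $\lambda\in\hf$ regular, and $m\neq0$ a solution of \eqref{BAE}. Suppose either that $k\leq0$, or that $k$ is real, $\xi k_a>4h$ whenever $k_a>0$, and $\lambda\in iV$. Then $\lambda\in iV$, the path $\lambda+\kappa d$ $(\kappa>0)$ lies in $\wh\hf^+_{reg}$, and
\begin{equation*}
\begin{split}
\lim_{\kappa\downarrow0}N_\kappa(\det H)^{1/2}E_M(v+\xi d;\lambda+\kappa d)\,m&=e^{(\lambda,v)}m,\\
\lim_{\kappa\downarrow0}N_\kappa E_M^+(v+\xi d;\lambda+\kappa d)(\det H)^{1/2}m&=\psi_\lambda(v)m.
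\end{split}
\end{equation*}
In particular the conjecture holds for repulsive interactions.
\end{cor}

\begin{proof}
We first show that $k\leq0$ forces $\lambda\in iV$ (cf.\ \cite{EOS0} for the scalar case). Suppose that $x=\re(\lambda)\neq0$. Consider the $y\in V$ such that $(x,y)>0$, and $(\alpha,x)(\alpha,y)>0$ for all roots with $(\alpha,x)\neq0$. They form an open cone containing $x$, so we can choose such a $y$ in $Y$. For $\alpha+jc\in\Ra(t_y)$ we have $(\alpha,y)>0$, hence $(\alpha,x)\geq0$. Thus $J_{t_y}(\lambda)$ is a product of contractions. This contradicts \eqref{BAE}, because $|e^{\xi(\lambda,y)}|>1$.

For $\kappa>0$ none of the numbers $(a^\vee,\lambda+\kappa d)$ is real, so the path is regular. The limits follow from Theorem \ref{limit}, since $Pm=m$ and $\det H$ commutes with $P$.
\end{proof}

\begin{rema}
{\bf(i)} The solution space of \eqref{BAE} has a basis of eigenvectors of $\det H$. For these vectors the renormalization is a scalar.\\
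{\bf(ii)} Suppose, in Example \ref{trivial}, that $R$ spans $V$, $Y=Q^\vee$, $\xi=1$ and $k<0$, and let $\lambda$ be a regular solution of \eqref{BAE}. By \cite[Thm.~2.2]{DE} the integral of $|\psi_\lambda|^2$ over the fundamental alcove equals $\vol(V/Y)\det H$. So $\vol(V/Y)^{-1/2}N_\kappa E_M^+(\,\cdot+d;\lambda+\kappa d)$ converges to the eigenfunction $\psi_\lambda/\|\psi_\lambda\|$ of norm one, although the prefactor does not depend on $\lambda$ or $k$.
\end{rema}

\section{Attractive interactions}

\subsection{A counterexample}
Let $R=\{\pm\alpha\}$, $V=\R\alpha$ and $Y=Q^\vee$. Let $k$ be a positive constant and $M$ the trivial module. We take
\[
\frac{(\alpha^\vee,\lambda)}{k},\qquad\frac{k(\alpha,v)}2,\qquad\frac{2\kappa}{k(\alpha,\alpha)},\qquad\frac{k\xi}2
\]
as new variables $\lambda,v,\kappa,\xi$. This reduces us to $V=\R$, $\alpha=1$, $Y=2\Z$ and $k=2$. The Bethe ansatz equation then reads $e^{2\xi\lambda}=(\lambda+1)^2/(\lambda-1)^2$.

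For $\xi>2$ there is a unique $\lambda_0\in(0,1)$ with
\begin{equation}\label{root}
e^{\xi\lambda_0}=\frac{1+\lambda_0}{1-\lambda_0},
\end{equation}
and $\lambda_0\to1$ as $\xi\to\infty$. It is a regular solution of the Bethe ansatz equation. The corresponding Bethe wave function is the bound state
\[
\psi_{\lambda_0}(v)=e^{\lambda_0v}-e^{\lambda_0(\xi-v)}.
\]

\begin{thm}\label{counter}
There is an absolute constant $\xi_0$ such that the following holds for all $\xi\geq\xi_0$.
\begin{enumerate}
\item There is no sequence $\wh\lambda_l\to\lambda_0$ in $\wh\hf^+_{reg}$ for which scalar multiples of $E_M(v+\xi d;\wh\lambda_l)$ converge to $e^{\lambda_0v}$ uniformly on compacta of $\R$.
\item There is no continuous path $\wh\lambda(t)\to\lambda_0$ in $\wh\hf^+_{reg}$ for which scalar multiples of $E_M^+(v+\xi d;\wh\lambda(t))$ converge to $\psi_{\lambda_0}(v)$ uniformly on compacta of $\R$.
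\end{enumerate}
\end{thm}

The idea is that a bound state can only be produced by a pole of the cocycle. Such a pole produces two bound states, and the one belonging to $\lambda_0$ is never the larger.

Put $\rho=\re(\kappa)>0$. By a {\it chain} we mean a sequence of exponents $\mu_j=\mu_0+j\kappa\neq\pm1$ ($j\in\Z$) together with coefficients $A_j$ satisfying
\begin{equation}\label{rec}
A_{j+1}=\frac{\mu_j+1}{\mu_j-1}\,e^{-\xi(\mu_j+\kappa/2)}A_j.
\end{equation}
Let $\wh\lambda=\lambda+\kappa d\in\wh\hf^+_{reg}$. By \eqref{factor} and \eqref{exponent},
\[
E_M(v+\xi d;\wh\lambda)=\sum_{j\in2\Z}A_je^{\mu_jv}
\]
for the chain with $\mu_0=\lambda$ and $A_0=1$. By Theorem \ref{allmodules}(1), $E_M^+$ is a sum of two such series, with $\mu_0=\lambda$ and $\mu_0=-\lambda$.

\subsection{A differential-difference equation}
Write $\partial=\mathrm{d}/\mathrm{d}v$ and $(Sf)(v)=e^{-\kappa(v+\xi/2)}f(v+\xi)$. The recurrence \eqref{rec} says that $(\partial-1)S$ maps $A_{j+1}e^{\mu_{j+1}v}$ to $(\partial+1)A_je^{\mu_jv}$. So for $\sigma=\pm1$ the function $\sum_{j\in\Z}\sigma^jA_je^{\mu_jv}$ solves
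\begin{equation}\label{delay}
(\partial-1)Sf=\sigma(\partial+1)f.
\end{equation}
For a smooth solution $f$ of \eqref{delay} we put $Df=\sigma Sf-f$, with the sign $\sigma$ of the equation that it solves. Then
\begin{equation}\label{system}
(Df)'=Df+2f,\qquad f(v)=\sigma e^{\kappa(v-\xi/2)}(Df+f)(v-\xi).
\end{equation}
We say that $f$ is {\it dominated} at $v\in\R$ if $|f(v)|<\frac18|Df(v)|$. At such a point the derivative of $\log|Df|$ lies in $[\frac34,\frac54]$.

\begin{lem}\label{cone}
Let $\xi\geq9$. A solution of \eqref{delay} which is dominated on $[v_0-\xi,v_0]$ is dominated on $[v_0,\xi/(2\rho)]$.
\end{lem}

\begin{proof}
Let $v\in(v_0,\xi/(2\rho)]$ be the first point where domination fails. Then $|Df(v)|\geq e^{3\xi/4}|Df(v-\xi)|>0$. By \eqref{system},
\[
|f(v)|\leq\tfrac98e^{\rho v}|Df(v-\xi)|\leq\tfrac98e^{-\xi/4}|Df(v)|<\tfrac18|Df(v)|,
\]
which is a contradiction.
\end{proof}

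For $|\epsilon|\leq|\kappa|/2$ define
\[
F^\sigma(v;\epsilon)=\sum_{l\geq0}\sigma^le^{(1+\epsilon+(l+1)\kappa)v}
\prod_{j=1}^l\frac{2+\epsilon+j\kappa}{\epsilon+j\kappa}\,e^{-\xi(1+\epsilon+j\kappa+\kappa/2)}.
\]
Put $F^\sigma=F^\sigma(\cdot\,;0)$. This function solves \eqref{delay}, because the leading term of $SF^\sigma$ is a multiple of $e^v$ and is killed by $\partial-1$.

\begin{lem}\label{compare}
Let $\xi$ exceed a suitable absolute constant, let $\xi|\kappa|$ be sufficiently small, and suppose that $\re(1/\kappa)\geq1/(2\rho)$. Then for $0\leq v\leq2\xi$,
\[
|F^\sigma(v)|\leq\tfrac1{16}|DF^\sigma(v)|,\qquad
|DF^\sigma(0)|\leq|DF^\sigma(v)|\leq e^{3\xi}|DF^\sigma(0)|.
\]
Moreover $|DF^-(0)|\leq|DF^+(0)|$.
\end{lem}

\begin{proof}
As $v\to-\infty$ we have $e^{-v}F^\sigma(v)\to0$ and $e^{-v}DF^\sigma(v)\to\sigma e^{\xi(1+\kappa/2)}$. By Lemma \ref{cone}, $F^\sigma$ is dominated on $(-\infty,2\xi]$. This gives the second estimate. On this half-line $r=F^\sigma/DF^\sigma$ satisfies, by \eqref{system},
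\[
r(v)=\sigma e^{\kappa(v-\xi/2)-\xi}\bigl(1+r(v-\xi)\bigr)\exp\Bigl(-2\int_{v-\xi}^vr(t)\dd t\Bigr).
\]
Inserting $|r|<\frac18$ gives $|r|\leq2e^{-3\xi/4}$, which implies the first estimate. Inserting this improved bound gives
\[
r(v)=\sigma e^{\kappa v-\xi}(1+\gamma(v)),\qquad|\gamma(v)|\leq\tfrac14.
\]
Consequently
\[
\sigma e^\xi\re\int_{-\infty}^0r(t)\dd t\geq\re(1/\kappa)-\frac1{4\rho}>0.
\]
The last claim follows, since $\log|DF^\sigma(0)|=\xi(1+\rho/2)+2\re\int_{-\infty}^0r(t)\dd t$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Suppose that (1) or (2) fails. In case (2) the continuous function $|2\lambda/\kappa|$ tends to infinity along the path. We can therefore select a sequence on the path along which it takes values in $\frac12+\Z$. Then
\begin{equation}\label{sep}
\operatorname{dist}(2\lambda/\kappa,\Z)\geq\tfrac12\qquad\text{in case (2).}
\end{equation}
In both cases we now have a sequence, whose index we suppress. All limits are taken along it, and all estimates hold for all but finitely many of its members. The letter $C$ denotes absolute constants. In particular $C$ does not depend on $\xi$.

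Absorb the renormalizing factors in the coefficients $A_j$. Let $f_0$ and $f_1$ be the sums of $A_je^{\mu_jv}$ over even and odd $j$, taken over one chain in case (1) and over both chains in case (2). By assumption $f_0\to g$ locally uniformly, where $g(v)=e^{\lambda_0v}$ or $g=\psi_{\lambda_0}$. The functions $f^\sigma=f_0+\sigma f_1$ solve \eqref{delay}.

\medskip
\noindent{\it Step 1: $f^+\to0$ and $f^-\to2g$ locally uniformly on $\R$.}

We have $(\partial-1)Sf_1=(\partial+1)f_0$ and $(\partial+1)f_1=(\partial-1)Sf_0$. Hence there are scalars $b,b'$ with
\begin{equation*}
\begin{split}
Sf_1(v)&=f_0(v)+be^v+2\int_0^ve^{v-t}f_0(t)\dd t,\\
f_1(v)&=Sf_0(v)+b'e^{-v}-2\int_0^ve^{t-v}Sf_0(t)\dd t.
\end{split}
\end{equation*}
Applying $S$ to the second formula and comparing shows that $be^v-b'S(e^{-v})$ converges locally uniformly. So $b$ and $b'$ converge, and $f_1$ converges locally uniformly to some function $g_1$. The pair $(g,g_1)$ satisfies the two equations at $\kappa=0$ in the sense of distributions. By \eqref{root} so does the pair $(g,-g)$. Thus $g_1+g$ is killed by both $\partial+1$ and $\partial-1$, and $g_1=-g$.

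\medskip
\noindent{\it Step 2: all coefficients satisfy $|A_j|\leq e^{C/\rho}$.}

Put $f=f^+$ and $K=\max(|Df(0)|,\sup_{[0,\xi]}|f|)$. We claim that
\[
|f(v)|\leq K\exp\bigl(2v+\rho v^2/(2\xi)\bigr),\qquad v\geq0.
\]
If this holds on $[0,v]$, then the first equation in \eqref{system} bounds $|Df(v)|$ by three times the right hand side. The second equation then gives the bound at $v+\xi$, since $4e^{-2\xi}\leq1$. The claim follows by induction.

The function $v\mapsto(Sf)(-v)$ also solves \eqref{delay}, so it obeys an estimate of the same form. By Step 1 the constants $K$ tend to zero. Therefore
\begin{equation}\label{realbound}
|f(v)|\leq e^{2|v|+\rho v^2/2}\leq e^{2/\rho+\rho v^2},\qquad v\in\R.
\end{equation}

Put $\tau=2\pi i/\kappa$, so that $\operatorname{Im}(\tau)>0$. Let $\phi$ be $f$, or the contribution of one chain to $f$, and define
\[
n_\phi(t)=\sup_{s\in\R}e^{-\rho s^2}|\phi(s+t\tau)|.
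\]
For fixed $\lambda$ and $\kappa$, the recurrence \eqref{rec} bounds $|A_j|$ by $e^{-\xi\rho j^2/2}$ times an exponential in $|j|$. Hence the entire function $e^{-\kappa v^2}\phi(v)$ is bounded in horizontal strips. Hadamard's three lines theorem shows that
\begin{equation}\label{convex}
t\mapsto e^{4\pi^2t^2\re(1/\kappa)}\,n_\phi(t)\quad\text{is logarithmically convex.}
\end{equation}
Note that $0<\re(1/\kappa)\leq1/\rho$. Under $v\mapsto v+\tau$ the contribution of the chain with $\mu_0=\pm\lambda$ is multiplied by $z^{\pm1}$, where $z=e^{\lambda\tau}$ and $|z^{\pm1}|\leq e^{C/\rho}$.

We show that $n_\phi(0)\leq e^{C/\rho}$ for the contribution $\phi$ of each chain. In case (1) this is \eqref{realbound}. In case (2) the relation
\[
f(v+2\tau)=(z+z^{-1})f(v+\tau)-f(v)
\]
gives $n_f(2)\leq e^{C/\rho}(n_f(1)+n_f(0))$. By \eqref{convex} we also have $n_f(1)^2\leq e^{C/\rho}n_f(0)n_f(2)$. Together with \eqref{realbound} these imply $n_f(1)\leq e^{C/\rho}$. The contributions of the two chains are
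\[
\pm\frac{f(v+\tau)-z^{\mp1}f(v)}{z-z^{-1}},
\]
and $|z-z^{-1}|=2|\sin(2\pi\lambda/\kappa)|\geq2$ by \eqref{sep}. This gives the bound.

Since $n_\phi(1)=|z^{\pm1}|n_\phi(0)$, it follows from \eqref{convex} that $n_\phi(t)\leq e^{C/\rho}$ for $0\leq t\leq1$. Finally
\[
A_j=\int_0^1\phi(t\tau)e^{-t\mu_j\tau}\dd t,\qquad|e^{-t\mu_j\tau}|=|z|^{\mp t},
\]
which completes Step 2.

\medskip
\noindent{\it Step 3: removing the contribution of the pole.}

For a given chain put $x_j=\re(\mu_j)$. Choose an index $p$ minimizing $|\mu_p-1|$, and put $\delta=\mu_p-1$. Then $|\mu_j-1|\geq|j-p|\rho/2$ for all $j$. Call the chain {\it resonant} if $|\delta|<|\kappa|/4$. By \eqref{sep} at most one chain is resonant.

Write $b_l=\prod_{j=1}^l(1+\frac4{\rho j})$. Then
\begin{equation}\label{binom}
\sum_{l\geq0}b_lt^l=(1-t)^{-1-4/\rho}\quad(0\leq t<1),\qquad b_l\leq2^{l+1+4/\rho},
\end{equation}
where the inequality follows by taking $t=\frac12$.

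Let $j_0$ be the least index with $x_{j_0}\geq0$. Iterate \eqref{rec} from $j_0$ to $j=j_0+l$, and note that $l\leq x_j/\rho$. The exponential factors contribute $\exp(-\xi(x_j^2-x_{j_0}^2)/(2\rho))$ in absolute value, where $x_{j_0}<\rho$. The rational factors with index different from $p$ contribute at most $b_l^2$. For a nonresonant chain the factor with index $p$ is at most $1+8/\rho$. With Step 2 we get
\begin{equation}\label{gauss}
|A_j|\leq\exp\bigl((C+Cx_j-\tfrac\xi2x_j^2)/\rho\bigr).
\end{equation}
This holds for all $j\geq j_0$ in a nonresonant chain, and for $j_0\leq j\leq p$ in a resonant chain.

In a resonant chain the remaining terms are
\[
\sum_{j>p}\sigma^jA_je^{\mu_jv}=\sigma^{p+1}A_{p+1}F^\sigma(v;\delta).
\]
The $l$-th product in the definition of $F^\sigma(v;\epsilon)$ is at most $b_le^{-\xi l/2}$ in absolute value. So \eqref{binom} gives $|F^\sigma(v;\epsilon)|\leq e^{2v+C/\rho}$ for $0\leq\rho v\leq\frac\xi2-1$ and $|\epsilon|\leq|\kappa|/2$. By the Schwarz lemma,
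\[
|F^\sigma(v;\delta)-F^\sigma(v)|\leq4|\delta||\kappa|^{-1}e^{2v+C/\rho}.
\]
Since $x_p\to1$, \eqref{rec} and \eqref{gauss} give $|\delta A_{p+1}|\leq3|A_p|\leq e^{(C-\xi/4)/\rho}$. Hence, for the same $v$,
\begin{equation}\label{error}
|A_{p+1}|\,|F^\sigma(v;\delta)-F^\sigma(v)|\leq e^{2v+(C-\xi/4)/\rho}.
\end{equation}

Put $N=A_{p+1}$ if there is a resonant chain, and $N=0$ otherwise. Then
\[
Z^\sigma:=f^\sigma-\sigma^{p+1}NF^\sigma
\]
solves \eqref{delay}. We claim that there is an absolute constant $C_1\geq1$ with the following property. For any $L\geq1$, and for $\xi$ sufficiently large in terms of $L$,
\begin{equation}\label{Zbound}
|Z^\sigma(v)|\leq e^{C_1/\rho},\qquad1\leq\rho v\leq L+1.
\end{equation}
Indeed, by Step 2 the terms of a chain with $x_j<0$ contribute at most $2e^{C/\rho}$. If $\xi\geq(C+L+2)^2$, then each term covered by \eqref{gauss} is at most $e^{(C+1/2-x_j)/\rho}$, so these terms contribute at most $2e^{(C+1/2)/\rho}$. What remains is the error \eqref{error}, which is at most one if $\xi\geq4(C+2L+2)$.

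We now fix $L=2C_1$. We choose $\xi_0\geq2L$ so large that \eqref{Zbound}, Lemma \ref{cone} and Lemma \ref{compare} apply for all $\xi\geq\xi_0$, and that $e^{\xi\lambda_0}>8$ for these $\xi$. Put $I=[\xi,2\xi]$. By \eqref{Zbound} we have $|DZ^\sigma(L/\rho)|\leq2e^{C_1/\rho}$. So Lemma \ref{cone} gives the implication
\begin{equation}\label{key}
Z^\sigma\text{ is dominated on }I\quad\Longrightarrow\quad
|DZ^\sigma(2\xi)|\leq2e^{C_1/\rho-\frac34(L/\rho-2\xi)},
\end{equation}
and the right hand side tends to zero.

\medskip
\noindent{\it Step 4: the contradiction.}

We first show that, after passing to a subsequence, $NF^-$ and $N\,DF^-$ tend to zero uniformly on $I$. This is trivial if $N=0$ infinitely often. Otherwise we may assume that there always is a resonant chain, and that it always has $\mu_0=\lambda$ or always has $\mu_0=-\lambda$. Then $p\kappa\to1\mp\lambda_0>0$. Hence $\kappa/\rho\to1$, and Lemma \ref{compare} applies.

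Suppose that $|N\,DF^+(0)|$ is bounded away from zero along a subsequence. By Step 1, $f^+$ and $Df^+$ tend to zero uniformly on $I$. By Lemma \ref{compare}, $Z^+=f^+-NF^+$ is then dominated on $I$, and $|DZ^+(2\xi)|$ is bounded away from zero. This contradicts \eqref{key}. So $N\,DF^+(0)\to0$. By Lemma \ref{compare} it follows that $N\,DF^-(0)\to0$, and then that $NF^-$ and $N\,DF^-$ tend to zero uniformly on $I$.

By Step 1 we now have, uniformly on $I$,
\[
Z^-(v)\to2g(v),\qquad DZ^-(v)\to-2\bigl(g(v+\xi)+g(v)\bigr).
\]
For both choices of $g$ and for $v\in I$ we have $g(v+\xi)\geq e^{\xi\lambda_0}g(v)>8g(v)>0$. So $Z^-$ is dominated on $I$, and $|DZ^-(2\xi)|$ is bounded away from zero. This contradicts \eqref{key} and proves the theorem.\qed

\begin{rema}
For the same parameters, every regular imaginary solution of the Bethe ansatz equation is a limit, by Corollary \ref{conjtrue}. The failure in this example is therefore confined to bound states. We do not classify the solutions that are limits for general attractive $k$. In particular we leave open the case of imaginary momenta with $0<\xi k_+\leq4h$. Also, Theorem \ref{counter}(2) concerns paths, and does not exclude convergence of $E_M^+$ along a discrete sequence violating \eqref{sep}.
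\end{rema}

\end{document}
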